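\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}

\title{Fluctuations of the range of the multidimensional elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elephant random walk on $\mathbb{Z}^d$ with reinforcement parameter $p$ repeats a uniformly chosen earlier step with probability $p$, and otherwise moves like the simple random walk. We determine the fluctuations of the number of sites it visits, for every $d\ge2$ and every $p<1$, including the negatively reinforced parameters. For $d\geq4$ the classical central limit theorem survives in part of the superdiffusive regime and breaks down at $p=3/4$. For $d=3$ it breaks down at $p=1/2$, where the limit is the sum of a Gaussian variable and the length of an independent Gaussian vector. In the plane, the limit is given by the renormalised self-intersection local time of the noise reinforced Brownian motion when $p<1/2$, by a Gumbel variable when $p=1/2$, and by the logarithm of the limiting rescaled distance when $p>1/2$. The proofs use the martingale of step counts to compare the elephant with slightly biased random walks.
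\end{abstract}

\section{Introduction}

This work is about the number of distinct sites visited by the \textit{elephant random walk} (ERW). The model is due to Sch\"utz and Trimper \cite{ST} on the line and to Bercu and Laulin \cite{BL} in higher dimensions. Its position is well understood: see \cite{BB,Bercu,Bertenghi,BR} for scaling limits and \cite{CL,QinRec} for recurrence. When $d\ge2$ the range is not a continuous functional of the rescaled path, so these scaling limits do not determine its behaviour. We begin with the model and the question.

\textbf{The elephant random walk:} Fix $d\geq2$ and a memory parameter $q\in[0,1)$. The first step $\hat X_1$ has the uniform law $u$ on $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. At each later time the walker recalls a uniformly chosen past step. It repeats this step with probability $q$, and otherwise picks one of the other $2d-1$ directions uniformly. We write $\hat S_n=\hat X_1+\dots+\hat X_n$ and use the reinforcement parameter
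\[
p=\frac{2dq-1}{2d-1}\in\Big[-\frac1{2d-1},1\Big).
\]
For $p\ge0$, $\hat S$ is the step-reinforced version of the simple random walk.

Let $U$ be a Brownian motion with covariance matrix $tI_d/d$ at time $t$. For $p<1/2$, the diffusive scaling limit of $\hat S$ is the noise reinforced Brownian motion (noise counterbalanced if $p<0$)
\[
\hat U_t=t^p\int_0^ts^{-p}\,\mathrm dU_s .
\]
For $p=1/2$, $\hat S_n/\sqrt{n\log n}$ converges in law to a centred Gaussian vector $Z$ with covariance $I_d/d$. For $p>1/2$ there are almost sure limits
\[
L=\lim_{n\to\infty}\frac{\hat S_n}{n^p},\qquad W_i=\lim_{n\to\infty}\frac{\#\{k\le n:\hat X_k=\pm e_i\}-n/d}{n^p},\quad 1\le i\le d .
\]

\textbf{The range:} Let $R_n=\#\{S_1,\dots,S_n\}$ for the simple random walk $S$, and let $\gamma_d$ be the probability that $S$ never returns to the origin. Dvoretzky and Erd\H os \cite{DE} proved that $R_n\sim\gamma_dn$ for $d\geq3$ and $R_n\sim\pi n/\log n$ for $d=2$. By Jain and Orey \cite{JO} and Jain and Pruitt \cite{JP}, the fluctuations are Gaussian for $d\geq 3$, of order $\sqrt n$ for $d\ge4$ and $\sqrt{n\log n}$ for $d=3$. Le Gall \cite{LG} showed that in the plane they have order $n/\log^2n$ and are not Gaussian.

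We ask what replaces these theorems for
\[
\hat R_n=\#\{\hat S_1,\dots,\hat S_n\}.
\]
The closest earlier work is the recent preprint of Qin \cite{QinRange} on cover times and ranges of the ERW. We have not been able to consult its full text, and we claim no priority for the laws of large numbers that our results contain. We know of no earlier limit theorem, or conjectured answer, for the fluctuations of $\hat R_n$ when $d\ge2$ and $p\neq0$.

\textbf{The limit theorems:} We answer the question for all $d\geq2$ and all $q\in[0,1)$. Below, $\mathcal N$ is a standard Gaussian variable independent of $Z$ and of $(L,W)$, and $\sigma_d>0$ is the variance constant of the simple random walk, recalled in Theorem \ref{thm:classical}. Put $g(t)=\pi^{-1}\int_0^\pi e^{-t(1-\cos x)}\mathrm dx$. For $d\geq5$, define $Q_d(v,w)=\gamma_d^2(\alpha_d|v|^2-\beta_d|w|^2)$ with the positive constants
\[
\alpha_d=\frac d2\sum_{l\ge1}l\,\PP(S_l=0),\qquad \beta_d=\frac12\int_0^\infty t^2(\log g)''(t/d)\,g(t/d)^d\,\mathrm dt .
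\]

\begin{thm}\label{thm:high}
Let $d\geq4$. The following convergences hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $p<3/4$, then $(\hat R_n-\gamma_dn)/\sqrt n\Longrightarrow\sigma_d\mathcal N$.
\item If $d\ge5$ and $p=3/4$, then $(\hat R_n-\gamma_dn)/\sqrt n\Longrightarrow\sigma_d\mathcal N+\frac98Q_d(L,W)$.
\item If $d\geq5$ and $p>3/4$, then
\[
\frac{\hat R_n-\gamma_dn}{n^{2p-1}}\longrightarrow\frac{p^2}{2p-1}Q_d(L,W)\qquad\text{in probability.}
\]
\item If $d=4$ and $p\geq3/4$, then
\[
\frac{\hat R_n-\gamma_4n}{n^{2p-1}\log n}\longrightarrow\frac{16\gamma_4^2\,p^2(1-p)}{\pi^2(2p-1)}|L|^2\qquad\text{in probability.}
\]
\end{enumerate}
\end{thm}

The variables $|L|$ and $Q_d(L,W)$ have no atoms (Proposition \ref{prop:mart}), so these normalisations are exact. The range therefore changes regime at $q=(6d+1)/(8d)$, whereas the position does so at $q=(2d+1)/(4d)$. In dimension three the two transitions coincide.

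\begin{thm}\label{thm:three}
Let $d=3$ and $c_*=9\gamma_3^2/(2\pi)$. Then
\[
\frac{\hat R_n-\gamma_3n}{\sqrt{n\log n}}\Longrightarrow
\begin{cases}\sigma_3\mathcal N&\text{if }p<1/2,\\ \sigma_3\mathcal N+c_*|Z|&\text{if }p=1/2.\end{cases}
\]
If $p>1/2$, then $n^{-p}(\hat R_n-\gamma_3n)\to c_*|L|$ in probability.
\end{thm}

In the plane the memory enters the limit even in the diffusive regime. Let $\phi_\lambda$ be the centred Gaussian density with covariance $\lambda I_2$. For a planar path $\omega$ and $a\in[0,1)$, set
\[
\Lambda_{a,\lambda}(\omega)=\iint_{a<s<t<1}\Big(\phi_\lambda(\omega_t-\omega_s)-\frac1{\pi(2\lambda+t-s)}\Big)\mathrm ds\,\mathrm dt .
\]
The subtracted term is $\EE\phi_\lambda(U_t-U_s)$.

\begin{thm}\label{thm:two}
Let $d=2$.
\begin{enumerate}[(i)]
\item If $p<1/2$, the renormalised self-intersection local time $\Lambda(\hat U)=\lim_{j\to\infty}\lim_{\lambda\to0}\Lambda_{2^{-j},\lambda}(\hat U)$ exists, both limits being in probability, and
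\[
\frac{\log^2n}{n}\big(\hat R_n-\EE R_n\big)\Longrightarrow-\pi^2\Lambda(\hat U).
\]
\item If $p=1/2$ and $\ell_n=\log n-\log\log n$, then
\[
\frac{\ell_n^2}{\pi n}\Big(\hat R_n-\frac{\pi n}{\ell_n}\Big)\Longrightarrow 1+\log\frac{|Z|^2}{32}.
\]
\item If $p>1/2$ and $\ell_n=2(1-p)\log n$, then
\[
\frac{\ell_n^2}{\pi n}\Big(\hat R_n-\frac{\pi n}{\ell_n}\Big)\longrightarrow 2(1-p)+\log\frac{p^2|L|^2}{8}\qquad\text{in probability.}
\]
\end{enumerate}
\end{thm}

In (ii), $|Z|^2$ is a standard exponential variable, so the limit is a reflected and shifted Gumbel law.

Our starting point is the method of Bertenghi and Rosales-Ortiz \cite{BR}, which builds on Bercu \cite{Bercu}. A ratio of Gamma functions turns the reinforced walk into a martingale, and joint limits are obtained by studying this martingale together with others built from the same steps. Here the Gamma martingale controls the conditional law $\nu_k$ of the next step. The second martingale is formed by the centred ranges of successive blocks of time. Its compensator is essentially $\sum_k\gamma(\nu_k)$, where $\gamma(\nu)$ is the escape probability of the ordinary walk with step law $\nu$. The different regimes reflect the regularity of $\gamma$ at $u$, which depends on the dimension.

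We use two classical results on the simple random walk. Set $s(n)=n\log n$ if $d=3$ and $s(n)=n$ if $d\ge4$.

\begin{thm}\label{thm:classical}\
\begin{enumerate}[(i)]
\item {\rm(\cite{JO,JP})} For $d\ge3$ there is $\sigma_d>0$ such that $\Var R_n\sim\sigma_d^2s(n)$.
\item {\rm(\cite{Var,LG}; see also \cite[Section 6]{LR})} For $d=2$, $\Lambda_{0,\lambda}(U)$ converges in $L^2$ as $\lambda\to0$ to a variable $\Lambda(U)$, and
\[
\Big(\big(S_{\lfloor nt\rfloor}/\sqrt n\big)_{t\le1},\ \frac{\log^2n}{n}(R_n-\EE R_n)\Big)\Longrightarrow\big(U,-\pi^2\Lambda(U)\big).
\]
\end{enumerate}
\end{thm}

\noindent$\blacklozenge$ \textit{Plan of the paper:} Section \ref{sec:mart} studies the martingale of step counts and shows that the step law can be frozen over long blocks. Section \ref{sec:iid} gives estimates on the range of an ordinary walk that are uniform in a small bias. Theorems \ref{thm:high} and \ref{thm:three} are proved in Section \ref{sec:transient}, and Theorem \ref{thm:two} in Section \ref{sec:plane}.

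\section{The martingale of step counts}\label{sec:mart}

\textit{From now on, $c$ and $C$ are positive constants that depend only on $d$ and $p$ and may change between occurrences. We write $(\FF_k)$ for the natural filtration of $\hat S$.}\smallskip

We regard laws on $\mathcal E$ as vectors of the Euclidean space $\mathbb R^{\mathcal E}$, with basis $(\mathbf 1_e)_{e\in\mathcal E}$. Define linear maps $v,w:\mathbb R^{\mathcal E}\to\mathbb R^d$ by
\[
v(x)_i=x(e_i)-x(-e_i),\qquad w(x)_i=x(e_i)+x(-e_i).
\]
Let $D_k=\sum_{j\le k}(\mathbf 1_{\hat X_j}-u)$, so that $\hat S_k=v(D_k)$. Given $\FF_k$, the law of $\hat X_{k+1}$ is
\[
\nu_k=u+\delta_k,\qquad \delta_k=pD_k/k,\qquad\delta_0=0 .
\]
The vectors $\xi_{k+1}=\mathbf 1_{\hat X_{k+1}}-\nu_k$ are bounded martingale differences, and $D_{k+1}=(1+p/k)D_k+\xi_{k+1}$ for $k\ge1$. Hence, with $a_k=\Gamma(k)/\Gamma(k+p)\sim k^{-p}$,
\[
M_k=a_kD_k=\sum_{j\le k}a_j\xi_j
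\]
is a martingale. For $k\geq2$ we put
\[
\epsilon_k=\begin{cases}k^{-1/2}&\text{if }p<1/2,\\ (\log k/k)^{1/2}&\text{if }p=1/2,\\ k^{p-1}&\text{if }p>1/2,\end{cases}
\qquad \eta_k=\epsilon_k(\log k)^{1/20},\qquad Z_k=\frac{\hat S_k}{k\epsilon_k}.
\]
The drift of the elephant at time $k$ is then $v_k:=v(\delta_k)=p\epsilon_kZ_k$. Most of the next statement is known \cite{BL,Bertenghi,QinRec}; we prove it in the form that we need.

\begin{prop}\label{prop:mart}\
\begin{enumerate}[(i)]
\item We have $\EE|\delta_k|^2\le C\epsilon_k^2$. Almost surely, $|\delta_k|\le\eta_k$ for all large $k$.
\item If $p<1/2$, then $\hat S_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow\hat U$ in the sense of Skorokhod on $[a,1]$, for every $a>0$.
\item If $p=1/2$, then $Z_n\Rightarrow Z$. If $p>1/2$, then $M_n$ converges a.s. to some $M_\infty$, and $(L,W)=(v(M_\infty),w(M_\infty))$. In both cases,
\[
\max_{n/\log^3n\le k\le n}|Z_k-Z_n|\longrightarrow0\qquad\text{in probability.}
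\]
\item If $p>1/2$, then $|L|$ has no atoms, and neither has $Q_d(L,W)$ for $d\ge5$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In all three regimes $\sum_{j\le k}a_j^2\asymp(ka_k\epsilon_k)^2$, which gives the moment bound. By Azuma's maximal inequality, the probability that $|\delta_k|>\eta_k$ for some $k\in[2^i,2^{i+1}]$ is at most $C\exp(-ci^{1/10})$. This is summable in $i$.

(ii), (iii) By (i), the conditional covariance of $v(\xi_k)$ tends to $I_d/d$ a.s. The martingale functional central limit theorem gives $n^{p-1/2}v(M_{\lfloor nt\rfloor})\Rightarrow\int_0^ts^{-p}\mathrm dU_s$ for $p<1/2$, and (ii) follows. For $p=1/2$ the martingale central limit theorem gives $v(M_n)/\sqrt{\log n}\Rightarrow Z$, while Doob's inequality gives $\EE\max_{n/\log^3n\le k\le n}|M_k-M_n|^2\le C\log\log n$. For $p>1/2$ the martingale is bounded in $L^2$.

(iv) A real variable $Y$ with $\Var Y\ge c$ and $\EE Y^4\le C$ has no atom of mass greater than $1-c'$, where $c'=c'(c,C)>0$. Indeed, an independent copy $Y'$ satisfies $4c^2\le\EE(Y-Y')^4\,\PP(Y\ne Y')$.

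Let $f$ be a polynomial of degree at most two on the hyperplane $\{\sum_ex(e)=0\}$, in which $M$ lives, and let $\zeta=k^{p-1/2}(M_\infty-M_k)$. Given $\FF_k$, the eighth moment of $\zeta$ is at most $C$. Its covariance on the hyperplane is at least $c$ times the identity, because $\nu_j\geq(1-p)u$. Moreover,
\[
k^{p-1/2}\big(f(M_\infty)-f(M_k)\big)=\nabla f(M_k)\cdot\zeta+O(k^{1/2-p}|\zeta|^2).
\]
Fix $y\in\mathbb R$. On the event $\{\nabla f(M_\infty)\ne0\}$, dividing by $|\nabla f(M_k)|$ shows that $\PP(f(M_\infty)=y\mid\FF_k)\le1-c'$ for large $k$. By L\'evy's zero--one law, $f(M_\infty)\neq y$ a.s. on this event. The choice $f(x)=v(x)_1$ gives $L\ne0$ a.s. The gradients of $|v|^2$ and $Q_d(v,w)$ are therefore a.s. nonzero at $M_\infty$, and the claim follows.
\end{proof}

We next show that the step law can be frozen at a small cost in $L^2$. A comparison of the planar ERW with the simple random walk on windows of time was used by Curien and Laulin \cite{CL}. Here we keep the current bias, and we need a rate.

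\begin{lem}[Freezing the step law]\label{lem:freeze}
There is $c_0>0$ with the following property. Suppose that $|\delta_k|\le1/(4d)$ and
\[
\theta:=\frac mk\big(1+\sqrt m\,|\delta_k|\big)\le c_0 .
\]
Then, given $\FF_k$, the law of $(\hat X_{k+1},\dots,\hat X_{k+m})$ has a density $\Psi$ with respect to $\nu_k^{\otimes m}$, and $\|\Psi-1\|_{L^2(\nu_k^{\otimes m})}\le C\theta$.
\end{lem}

\begin{proof}
Fix the first $k$ steps and regard $\nu_{k+j}$ as a function of the next steps $x_1,\dots,x_j$. Then
\begin{equation}\label{eq:move}
\nu_{k+j}-\nu_k=\frac{pY_j-(1-p)j\delta_k}{k+j},\qquad Y_j=\sum_{i\le j}(\mathbf 1_{x_i}-\nu_k),
\end{equation}
and $\Psi=\prod_{j=0}^{m-1}\nu_{k+j}(x_{j+1})/\nu_k(x_{j+1})$. Set $V=\max_{j<m}|\nu_{k+j}-\nu_k|$ and
\[
\chi_j=\sum_e\frac{(\nu_{k+j}(e)-\nu_k(e))^2}{\nu_k(e)}\le4dV^2 .
\]
Let $\mathbb Q$ be the law on $\mathcal E^m$ with transition probabilities $\nu_{k+j}(e)^2/(\nu_k(e)(1+\chi_j))$. By construction,
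\[
1+\|\Psi-1\|_2^2=\|\Psi\|_2^2=\EE_{\mathbb Q}\prod_{j<m}(1+\chi_j)\le\EE_{\mathbb Q}\exp(4dmV^2).
\]

The transition probabilities of $\mathbb Q$ are within $CV$ of $\nu_k$. Thus $|Y_j|\le Y^*+CmV$, where $Y^*$ is the maximal norm, up to time $m$, of a $\mathbb Q$-martingale with bounded increments. We insert this in \eqref{eq:move}. If $c_0$ is small, the term $CmV/k$ can be absorbed, which leaves $V\le2(Y^*+2m|\delta_k|)/k$. Therefore
\[
mV^2\le C\theta^2\big(1+(Y^*)^2/m\big).
\]
Azuma's maximal inequality gives $\mathbb Q(Y^*>x\sqrt m)\le Ce^{-cx^2}$. After decreasing $c_0$ if necessary, we obtain $\EE_{\mathbb Q}\exp(4dmV^2)\le1+C\theta^2$.
\end{proof}

To control intersections between distant blocks we need a return estimate. Transition probabilities of step-reinforced walks are studied by Peres and Qin \cite{PQ}. The following case has a short proof through the recursive tree of K\"ursten \cite{Ku}.

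\begin{lem}\label{lem:return}
For $1\le k<l$, we have $\PP(\hat S_l=\hat S_k)\le C(l-k)^{-d/2}$.
\end{lem}

\begin{proof}
Let $\tau_i$ be the time recalled at step $i$. Call $j\in(k,l]$ a leaf if $\tau_i\ne j$ for all $i\in(j,l]$. This has probability $(j-1)/(l-1)$, so the mean number of leaves is at least $(l-k)/2$. Changing one of the independent variables $\tau_{k+1},\dots,\tau_l$ changes this number by at most one. By the bounded differences inequality, there are at least $(l-k)/4$ leaves outside an event of probability $e^{-(l-k)/8}$.

Condition on $\tau_2,\dots,\tau_l$ and on all steps up to time $l$ other than those at leaves. The steps at leaves are then independent. Each has one of $2d$ possible laws, according to the recalled direction, so a fraction at least $1/(2d)$ of them share the same law. This law charges at least $2d-1$ directions and, as $d\geq2$, is not supported on an affine hyperplane. The atoms of its $j$-fold convolution are therefore $O(j^{-d/2})$, which proves the bound.
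\end{proof}

\section{The range of a walk with small bias}\label{sec:iid}

\textit{In this section $S$ has independent steps of law $\nu=u+\delta$ under $\PP_\nu$, with $|\delta|\le1/(4d)$. We abbreviate $v=v(\delta)$ and $w=w(\delta)$. All estimates are uniform in $\nu$.}

\subsection{The escape probability}

Let $T$ be the time of first return to the origin, and let $\gamma(\nu)=\PP_\nu(T=\infty)$.

\begin{lem}\label{lem:gamma}
As $\delta\to0$,
\[
\gamma(\nu)-\gamma_d=\begin{cases}c_*|v|+o(|\delta|)&\text{if }d=3,\\ 16\pi^{-2}\gamma_4^2|v|^2\log(1/|v|)+O(|\delta|^2)&\text{if }d=4,\\ Q_d(v,w)+o(|\delta|^2)&\text{if }d\geq5.\end{cases}
\]
If $d=2$ and $v\neq0$, then $\pi/\gamma(\nu)=(1+O(|\delta|))\log(8/|v|^2)+o(1)$.
\end{lem}

\begin{proof}
We use the classical Bessel representation of lattice Green functions \cite{Mo}. Put $\rho_i=2\sqrt{\nu(e_i)\nu(-e_i)}=((1/d+w_i)^2-v_i^2)^{1/2}$ and
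\[
\kappa=1-\sum_i\rho_i=\sum_i\frac{v_i^2}{1/d+w_i+\rho_i}=\frac d2|v|^2(1+O(|\delta|)).
\]
Run the walk in continuous time at rate one. Its coordinates become independent, and it is at the origin at time $t$ with probability $e^{-\kappa t}P(\rho,t)$, where $P(\rho,t)=\prod_ig(\rho_it)$. Hence
\begin{equation}\label{eq:green}
\frac1{\gamma(\nu)}=\int_0^\infty e^{-\kappa t}P(\rho,t)\,\mathrm dt,\qquad
\sum_{l\geq0}(l+1)\PP_\nu(S_l=0)=\int_0^\infty te^{-\kappa t}P(\rho,t)\,\mathrm dt .
\end{equation}
The function $g$ is strictly log-convex. It satisfies $g(t)=(2\pi t)^{-1/2}(1+O(1/t))$ at infinity and $|g^{(j)}(t)|\le C_j(1+t)^{-j}g(t)$. In particular, $P(\rho,t)=(1+O(|\delta|))P_0(t)$ uniformly in $t$, where $P_0(t)=g(t/d)^d$.

Let $d=2$. The series $\sum_lz^l\PP_u(S_l=0)$ is $2/\pi$ times the complete elliptic integral of modulus $z$, so it equals $\pi^{-1}\log(8/(1-z))+o(1)$ as $z\uparrow1$. Taking $z=1/(1+\kappa)$ gives $\int_0^\infty e^{-\kappa t}P_0(t)\mathrm dt=\pi^{-1}\log(8/\kappa)+o(1)$, as required.

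Let $d\ge3$. The function $F(\rho)=\int_0^\infty P(\rho,t)\mathrm dt$ is smooth, symmetric and homogeneous of degree $-1$. At $(1/d,\dots,1/d)$ it equals $1/\gamma_d$, so all its partial derivatives there equal $-1/\gamma_d$. Since $\sum_iw_i=0$, its second derivative in the direction $w$ is $2\beta_d|w|^2$. Consequently,
\[
\frac1{\gamma(\nu)}=\frac{1+\kappa}{\gamma_d}+\beta_d|w|^2+O(|\delta|^3)-(1+O(|\delta|))\int_0^\infty(1-e^{-\kappa t})P_0(t)\,\mathrm dt .
\]
For $d=3$ the integral is equivalent to $(3/(2\pi))^{3/2}\,2\sqrt{\pi\kappa}\sim9|v|/(2\pi)$. For $d=4$ it is $4\pi^{-2}\kappa\log(1/\kappa)+O(\kappa)$. For $d\geq5$, by \eqref{eq:green}, it is equivalent to $\kappa(1/\gamma_d+2\alpha_d/d)$. Taking reciprocals completes the proof.
\end{proof}

\subsection{Moments of the range}

We write $\|\cdot\|_{\nu,r}$ for the norm of $L^r(\PP_\nu)$, and a bar denotes centring under $\PP_\nu$. Let
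\[
I(m,m')=\#\big(\{S_1,\dots,S_m\}\cap\{S_{m+1},\dots,S_{m+m'}\}\big),
\]
and for real $m\geq1$ set
\[
h(m)=\begin{cases}m/\log^2(2+m\wedge|v|^{-2})&\text{if }d=2,\\ \sqrt m&\text{if }d=3,\\ \log(em)&\text{if }d\geq4.\end{cases}
\]
Parts (ii) and (iii) below follow the method of \cite{LG,LR}, keeping track of the bias.

\begin{lem}\label{lem:range}
Let $r\ge2$ be an integer.
\begin{enumerate}[(i)]
\item The difference $\EE_\nu R_m-m\gamma(\nu)$ is nonnegative. It is at most $Ch(m)$ if $d\ge3$, and at most $C\gamma(\nu)^2|v|^{-2}$ if $d=2$ and $v\ne0$.
\item We have $\|I(m,m')\|_{\nu,r}\le Cr^2\sqrt{h(m)h(m')}$.
\item The norm $\|\bar R_m\|_{\nu,r}$ is at most $Cr^3h(m)$ if $d=2$, at most $Cr^3\sqrt m\log(em)$ if $d=3$, and at most $Cr^3\sqrt m$ if $d\geq4$.
\item Let $d\ge3$, $m\to\infty$ and $\delta\to0$. If $d=3$, assume also that $m|\delta|^2\le\log^2m$. Then $\Var_\nu R_m\sim\sigma_d^2s(m)$ and $\|\bar R_m\|_{\nu,8}\le C\sqrt{s(m)}$.
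\end{enumerate}
\end{lem}

\begin{proof}
Since $\nu\ge u/2$, we have $\sup_x\PP_\nu(S_l=x)\le C(1+l)^{-d/2}$.

(i) Counting last visits gives
\[
\EE_\nu R_m=\sum_{i=0}^{m-1}\PP_\nu(T>i)=m\gamma(\nu)+\EE_\nu[T\wedge m;\,T<\infty].
\]
For $d\geq3$ the last term is at most $C\sum_l(l\wedge m)l^{-d/2}\le Ch(m)$. For $d=2$ we differentiate the renewal equation for generating functions and use \eqref{eq:green}:
\[
\EE_\nu[T;\,T<\infty]=\gamma(\nu)^2\sum_ll\,\PP_\nu(S_l=0)\le C\gamma(\nu)^2/\kappa .
\]

(ii) Let $f_m(x)=\PP_\nu(x\in\{S_0,\dots,S_m\})$. By the strong Markov property, the probability that $x_1,\dots,x_r$ all belong to this set is at most
\[
\sum_\varsigma\prod_{i=1}^rf_m(x_{\varsigma(i)}-x_{\varsigma(i-1)}),
\]
where $\varsigma$ runs over permutations and $x_{\varsigma(0)}=0$. As a function of $(x_1,\dots,x_r)$, this has $\ell^2$ norm at most $r!\|f_m\|_2^r$. Seen from $S_m$, the past and the future are independent walks distributed as $-S$ and $S$. The Cauchy--Schwarz inequality therefore gives
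\[
\EE_\nu I(m,m')^r\le(r!)^2\|f_m\|_2^r\|f_{m'}\|_2^r .
\]
With $G_m(x)=\sum_{l=0}^m\PP_\nu(S_l=x)$ we have $f_m(x)G_m(0)\le G_{2m}(x)$, and so
\[
\|f_m\|_2^2\le\frac{C}{G_m(0)^2}\sum_{i,j\le2m}(1+i\vee j)^{-d/2}.
\]
For $d\ge3$ this is at most $Ch(m)$. For $d=2$, note that $\PP_\nu(S_{2l}=0)=(1-\kappa)^{2l}\PP_{\nu'}(S_{2l}=0)$, where $\nu'(\pm e_i)=\rho_i/(2-2\kappa)$. As $\nu'$ is symmetric, the last probability equals $\sum_x\PP_{\nu'}(S_l=x)^2\ge c/l$. Since $\kappa\le\min(1/2,C|v|^2)$, we get $G_m(0)\ge c\log(2+m\wedge|v|^{-2})$, and again $\|f_m\|_2^2\le Ch(m)$.

(iii) Halve the time interval repeatedly, as evenly as possible. After $i$ generations there are $2^i$ intervals, with lengths within one of $m2^{-i}$ and independent ranges $R^{(1)},\dots,R^{(2^i)}$. Each split produces an intersection term as in (ii), and the terms of a given generation are independent. The Marcinkiewicz--Zygmund inequality, whose constant is $O(\sqrt r)$, yields
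\begin{equation}\label{eq:split}
\Big\|\bar R_m-\sum_{l\le2^i}\bar R^{(l)}\Big\|_{\nu,r}\le Cr^3\sum_{j<i}2^{j/2}h(m2^{-j}).
\end{equation}
For $i=\lceil\log_2m\rceil$ all the $\bar R^{(l)}$ vanish, and summing gives the claim. For $d=2$ we use here
\begin{equation}\label{eq:hscale}
h(m2^{-j})\le C(1+j)^22^{-j}h(m).
\end{equation}

(iv) Let $d\geq4$. The moment bound is contained in (iii). Fix $K\ge2$ and choose $i$ with $m2^{-i}\in[K,2K)$. For $r=2$, the right side of \eqref{eq:split} is at most $C\sqrt{m/K}\log K$. For each fixed length $m'$, we have $\Var_\nu R_{m'}\to\Var_uR_{m'}$ as $\delta\to0$. We conclude by letting $K\to\infty$ and using Theorem \ref{thm:classical}(i).

Let $d=3$ and choose $i$ with $2^i\asymp\log^{10}m$. For $r=8$, the right side of \eqref{eq:split} is $O(\sqrt m\log\log m)$. On a subinterval of length $m'$, the density $\Psi$ of $\nu^{\otimes m'}$ with respect to $u^{\otimes m'}$ satisfies
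\[
\|\Psi-1\|_{u,2}^2=(1+2d|\delta|^2)^{m'}-1\le C\log^{-8}m .
\]
Apply the Cauchy--Schwarz inequality to $R_{m'}-\EE_uR_{m'}$ and to its square. With (iii), this gives $|\Var_\nu R_{m'}-\Var_uR_{m'}|\le Cm'\log^{-2}m$. Hence $\sum_l\Var_\nu R^{(l)}\sim\sigma_3^2m\log m$. Finally, Rosenthal's inequality and (iii) bound the $L^8$ norm of $\sum_l\bar R^{(l)}$ by
\[
C\sqrt{m\log m}+C2^{-3i/8}\sqrt m\log m\le C\sqrt{m\log m}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:high} and \ref{thm:three}}\label{sec:transient}

\subsection{The blocks}\label{sec:blocks}

The blocks must be long enough for their overlaps to be negligible, and short enough for Lemma \ref{lem:freeze} to apply. We choose a length $m(k)$ as in the following table, which includes $d=2$ for later use. The last column bounds $\theta_k:=k^{-1}m(k)(1+\sqrt{m(k)}\,\eta_k)$ up to a constant factor.
\[
\begin{array}{l|l|l}
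&m(k)&\text{bound on }\theta_k\\ \hline
d\ge4&\lceil k^{3/5}\rceil&k^{-2/5}+k^{-1/10}\eta_k\\
d\le3,\ p\le1/2&\lceil k(\log k)^{-3/4}\rceil&(\log k)^{-23/40}\\
d\le3,\ p>1/2&\lceil k^{3/2-p}\rceil&k^{1/4-p/2}(\log k)^{1/20}
\end{array}
\]
In every case $m(k)=o(k)$ and $\theta_k\to0$.

Let $k_1$ be a large constant and $k_{j+1}=k_j+m(k_j)$. Given a large $n$, let $J$ be the largest index with $k_{J+1}\le n$. The blocks are $B_j=(k_j,k_{j+1}]$ for $j<J$ and $B_J=(k_J,n]$. Their lengths satisfy $m(k_j)\le m_j\le3m(k_j)$, and $m_j+m_{j+1}\le7m(k_j)$. Let $j_*$ be the first index with $k_{j_*}\ge n/\log^3n$. Set
\[
Y_j=\#\{\hat S_l:l\in B_j\},\qquad \mathcal G_j=\{|\delta_{k_j}|\le\eta_{k_j}\}.
\]
By Proposition \ref{prop:mart}(i), almost surely only finitely many of the events $\mathcal G_j$ fail.

Let $F$ be a function of the $7m(k_j)$ steps that follow time $k_j$. If $k_1$ is large enough, Lemma \ref{lem:freeze} shows that, on $\mathcal G_j$ and with $\nu=\nu_{k_j}$,
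\begin{equation}\label{eq:transfer}
\big|\EE(F\mid\FF_{k_j})-\EE_\nu F\big|\le C\theta_{k_j}\|F\|_{\nu,2}.
\end{equation}

\subsection{Reduction to a martingale}

For the rest of this section $d\geq3$. Define
\[
A_n=\sum_{j\le J}\mathbf 1_{\mathcal G_j}m_j\big(\gamma(\nu_{k_j})-\gamma_d\big),\qquad
N_n=\sum_{j\le J}\zeta_j,\qquad \zeta_j=\mathbf 1_{\mathcal G_j}\big(Y_j-\EE(Y_j\mid\FF_{k_j})\big).
\]
Let $b_n=\sqrt n+n^{2p-1}$ if $d\geq4$. If $d=3$, let $b_n=\sqrt{n\log n}$ for $p\le1/2$ and $b_n=n^p$ for $p>1/2$.

\begin{lem}\label{lem:decomp}
We have $\hat R_n-\gamma_dn=A_n+N_n+o_{\PP}(b_n)$.
\end{lem}

\begin{proof}
The first $k_1$ steps, and the blocks for which $\mathcal G_j$ fails, contribute an almost surely bounded amount.

The sum $\sum_jY_j$ exceeds the number of sites visited during $(k_1,n]$ by at most the number of pairs $i<l$ in different blocks with $\hat S_i=\hat S_l$. By Lemma \ref{lem:return}, this excess has mean at most
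\[
C\sum_j\sum_{i=1}^{m_j}i^{1-d/2}\le C\Sigma_1,\qquad\text{where }\Sigma_1=\sum_jh(m_j).
\]
Next, \eqref{eq:transfer} and Lemma \ref{lem:range}(i) give, on $\mathcal G_j$,
\[
\big|\EE(Y_j\mid\FF_{k_j})-m_j\gamma(\nu_{k_j})\big|\le Ch(m_j)+C\theta_{k_j}\|\bar R_{m_j}\|_{\nu_{k_j},2}.
\]
Let $\Sigma_2$ be the sum of the last terms over the blocks for which $\mathcal G_j$ holds. It remains to check that $\Sigma_1+\Sigma_2=o(b_n)$. We use that $\sum_jf(k_j)\le C\sum_{k_1\le k\le n}f(k)/m(k)$ for the regularly varying functions $f$ that occur.
\begin{enumerate}[(i)]
\item For $d\geq4$, Lemma \ref{lem:range}(iii) gives $\Sigma_1=O(n^{2/5}\log n)$ and $\Sigma_2=O(n^{3/10}+n^{3/5}\eta_n)$. Moreover, $n^{3/5}\eta_n\le n^{-3/20}(\sqrt n+n\eta_n^2)=o(b_n)$.
\item For $d=3$ and $p\le1/2$, Lemma \ref{lem:range}(iv) applies because $m(k)\eta_k^2\le C(\log k)^{7/20}$. We get $\Sigma_1=O(\sqrt n(\log n)^{3/8})$ and $\Sigma_2=O(\sqrt n(\log n)^{3/10})$.
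\item For $d=3$ and $p>1/2$, Lemma \ref{lem:range}(iii) gives $\Sigma_1+\Sigma_2=O(n^{1/4+p/2})=o(n^p)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}[The martingale part]\label{lem:clt}
If $d=3$ and $p>1/2$, then $N_n=o_\PP(n^p)$. In all other cases, for every real $t$,
\[
\EE\Big(e^{itN_n/\sqrt{s(n)}}\,\Big|\,\FF_{k_{j_*}}\Big)\longrightarrow e^{-\sigma_d^2t^2/2}\qquad\text{in }L^1 .
\]
\end{lem}

\begin{proof}
We apply \eqref{eq:transfer} to powers of $\bar R_{m_j}$. In the first case, Lemma \ref{lem:range}(iii) gives $\EE N_n^2\le Cn\log^2n$, which suffices. In the other cases, Lemma \ref{lem:range}(iv) gives, uniformly on $\mathcal G_j$ as $j\to\infty$,
\[
\EE(\zeta_j^2\mid\FF_{k_j})=(\sigma_d^2+o(1))s(m_j),\qquad\EE(\zeta_j^4\mid\FF_{k_j})\le Cs(m_j)^2 .
\]
Put $t_j=s(m_j)/s(n)$. Then $\sum_jt_j\to1$, $\max_jt_j\to0$ and $\sum_{j<j_*}t_j\to0$. In particular, the terms with $j<j_*$ are negligible in $L^2$. For $j\ge j_*$, Taylor's formula gives
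\[
\EE\Big|\EE\big(e^{it\zeta_j/\sqrt{s(n)}}\mid\FF_{k_j}\big)-e^{-\sigma_d^2t^2t_j/2}\Big|\le t_j\big(o(1)+Ct^2\PP(\mathcal G_j^c)\big)=o(t_j),
\]
uniformly in $j$. The result follows by conditioning successively, from the last block down to $j_*$, and adding these errors.
\end{proof}

\subsection{The compensator}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Lemma \ref{lem:gamma}, $|A_n|\le C\sum_{2\le k\le n}\eta_k^2\log k$. This is $o(\sqrt n)$ for $p<3/4$, so (i) follows from Lemmas \ref{lem:decomp} and \ref{lem:clt}.

Let $p\ge3/4$. Almost surely $k^{1-p}\delta_k\to pM_\infty$ and $L\ne0$, so Lemma \ref{lem:gamma} gives
\[
\gamma(\nu_k)-\gamma_d=\begin{cases}\big(p^2Q_d(L,W)+o(1)\big)k^{2p-2}&\text{if }d\geq5,\\ \big(16\pi^{-2}\gamma_4^2p^2(1-p)|L|^2+o(1)\big)k^{2p-2}\log k&\text{if }d=4.\end{cases}
\]
We have $\sum_jm_jk_j^{2p-2}\sim n^{2p-1}/(2p-1)$, and inserting a factor $\log k_j$ multiplies this equivalent by $\log n$. Since $N_n=O_\PP(\sqrt n)$, parts (iii) and (iv) follow.

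In case (ii), $A_n/\sqrt n\to\frac98Q_d(L,W)$ a.s. As $M_{k_{j_*}}\to M_\infty$, Lemma \ref{lem:clt} shows that $N_n/\sqrt n$ is asymptotically independent of $(L,W)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $p<1/2$, Lemma \ref{lem:gamma} gives $|A_n|\le Cn\eta_n=o(b_n)$, and Lemmas \ref{lem:decomp} and \ref{lem:clt} yield the claim.

For $p\geq1/2$ we have $\sum_jm_jp\epsilon_{k_j}\sim n\epsilon_n=b_n$. Since $\EE|\delta_k|\le C\epsilon_k$, the remainder in Lemma \ref{lem:gamma} contributes $o(b_n)$ to $A_n$ in $L^1$, and so do the blocks with $j<j_*$. Proposition \ref{prop:mart}(iii) then gives
\[
\frac{A_n}{b_n}=\frac{c_*}{b_n}\sum_{j\geq j_*}m_jp\epsilon_{k_j}|Z_{k_j}|+o_\PP(1)=c_*|Z_{k_{j_*}}|+o_\PP(1).
\]
The variable $Z_{k_{j_*}}$ is $\FF_{k_{j_*}}$-measurable. It tends to $L$ a.s. if $p>1/2$, and to $Z$ in law if $p=1/2$. We conclude again by Lemmas \ref{lem:decomp} and \ref{lem:clt}.
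\end{proof}

\section{The planar case: proof of Theorem \ref{thm:two}}\label{sec:plane}

We now take $d=2$. For $p\ge1/2$ the drift separates the blocks, and the previous method applies with a negligible martingale part. For $p<1/2$ we transfer Le Gall's theorem by an entropy bound.

\subsection{The critical and superdiffusive regimes}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii) and (iii)]
In both cases $\ell_n=\log(\epsilon_n^{-2})$. We use the blocks of Section \ref{sec:blocks} with $j_*\le j\le J$, since earlier times contribute only $O(n/\log^3n)$ sites. Let $\mathbf e=Z_n/|Z_n|$, defined arbitrarily if $Z_n=0$. By Proposition \ref{prop:mart}(iii) and (iv), with probability tending to one,
\begin{equation}\label{eq:drift}
v_k\cdot\mathbf e\ge\epsilon_k(\log n)^{-1/20}\qquad\text{for all }n/\log^3n\le k\le n .
\end{equation}
In particular, with probability tending to one, all the $\FF_{k_j}$-measurable events
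\[
\mathcal G_j'=\mathcal G_j\cap\big\{|v_{k_j}|\ge\epsilon_{k_j}(\log n)^{-1/20}\big\}
\]
hold.

\textit{Step 1: only adjacent blocks meet.} Write $\hat X_{k+1}=v_k+v(\xi_{k+1})$ and put $x_j=m_j\epsilon_{k_j}(\log n)^{-1/10}$. By Azuma's maximal inequality,
\[
\PP\Big(\max_{l\in B_j}\Big|\sum_{k_j<k\le l}v(\xi_k)\Big|>x_j\Big)\le C\exp\big(-cm_j\epsilon_{k_j}^2(\log n)^{-1/5}\big).
\]
For $p=1/2$ this is at most $C\exp(-c(\log n)^{1/20})$, and there are $O(\log n)$ blocks. For $p>1/2$ it is at most $C\exp(-n^c)$. So with probability tending to one, none of these events occurs and \eqref{eq:drift} holds.

Assume this is the case. Put $y_j=\hat S_{k_j}\cdot\mathbf e$ for $j\le J$ and $y_{J+1}=\hat S_n\cdot\mathbf e$. During $B_j$, the projection $\hat S\cdot\mathbf e$ stays in $[y_j-x_j,\,y_{j+1}+2x_j]$. Also,
\[
y_{j+1}-y_j\geq\big(c(\log n)^{1/20}-1\big)x_j,\qquad x_{j+1}\asymp x_j .
\]
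For large $n$, the sequence $y_j-x_j$ is therefore increasing and $y_{j+2}-x_{j+2}>y_{j+1}+2x_j$. Hence nonadjacent blocks visit disjoint sets. If $I_j$ is the number of sites visited during both $B_j$ and $B_{j+1}$, we obtain
\begin{equation}\label{eq:adjacent}
\hat R_n=\sum_{j=j_*}^JY_j-\sum_{j=j_*}^{J-1}I_j+O(n/\log^3n).
\end{equation}

\textit{Step 2: estimates on one or two blocks.} We work on $\mathcal G_j'$, with $\nu=\nu_{k_j}$ and $v=v_{k_j}$. Uniformly in $j$, we have $|v|^{-2}=o(m_j)$ and $\log(|v|^{-2})\asymp\log n$. Consequently $h(m_j)\asymp m_j/\log^2n$, and $\gamma(\nu)\asymp1/\log n$ by Lemma \ref{lem:gamma}. Lemma \ref{lem:range}(i), (iii) and \eqref{eq:transfer} give
\[
\EE(Y_j\mid\FF_{k_j})=m_j\gamma(\nu_{k_j})+o(m_j/\log^2n),\qquad\Var(Y_j\mid\FF_{k_j})\le Cm_j^2/\log^4n .
\]
By Lemma \ref{lem:range}(i) again,
\[
\EE_\nu I(m_j,m_{j+1})=\EE_\nu R_{m_j}+\EE_\nu R_{m_{j+1}}-\EE_\nu R_{m_j+m_{j+1}}\le C\gamma(\nu)^2|v|^{-2}.
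\]
Together with Lemma \ref{lem:range}(ii) and \eqref{eq:transfer}, this gives $\EE(I_j\mid\FF_{k_j})=o(m_j/\log^2n)$.

Now insert the indicators of the events $\mathcal G_j'$ in \eqref{eq:adjacent}. We use Markov's inequality for the $I_j$, and orthogonality of martingale differences for the $Y_j$. Since $\sum_jm_j^2=o(n^2)$, we get
\begin{equation}\label{eq:plane}
\hat R_n=\sum_{j=j_*}^Jm_j\gamma(\nu_{k_j})+o_\PP(n/\log^2n).
\end{equation}

\textit{Step 3: evaluation of the sum.} Lemma \ref{lem:gamma} and Proposition \ref{prop:mart}(iii) show that, uniformly in $j$,
\[
\frac{\pi}{\gamma(\nu_{k_j})}=\ell_n+2(1-p)\log\frac{k_j}n-\log\frac{p^2|Z_n|^2}8+o_\PP(1).
\]
The terms after $\ell_n$ are $O_\PP(\log\log n)$, so we may expand the reciprocal to first order. As $\sum_jm_j=n+O(n/\log^3n)$ and $\sum_jm_j\log(k_j/n)\sim-n$, equation \eqref{eq:plane} becomes
\[
\hat R_n=\frac{\pi n}{\ell_n}+\frac{\pi n}{\ell_n^2}\Big(2(1-p)+\log\frac{p^2|Z_n|^2}8+o_\PP(1)\Big).
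\]
Both statements follow from the convergence of $Z_n$.
\end{proof}

\subsection{The diffusive regime}

\begin{lem}\label{lem:entropy}
Let $p<1/2$, $1\le k<n$ and $H=1+\log(n/k)$. Let $Y$ be a function of the steps at times $k+1,\dots,n$, and let $\mathcal A$ be an event determined by these steps.
\begin{enumerate}[(i)]
\item If $\|Y\|_{u,r}\le yr^3$ for every integer $r\geq2$, then $\EE|Y|^{1/3}\le CHy^{1/3}$.
\item We have $\PP(\mathcal A)\le CH/\log(1/\PP_u(\mathcal A))$.
\end{enumerate}
\end{lem}

\begin{proof}
By convexity and the chain rule, the entropy of the law of $(\hat X_{k+1},\dots,\hat X_n)$ relative to $u^{\otimes(n-k)}$ is at most $2d\sum_{j=k}^{n-1}\EE|\delta_j|^2\le CH$. The entropy inequality thus gives $\EE f\le CH+\log\EE_ue^f$ for every function $f$ of these steps. For (i), take $f=c(|Y|/y)^{1/3}$; the moment assumption gives $\EE_ue^f\le C$ when $c$ is small. For (ii), take $f=\mathbf 1_{\mathcal A}\log(1/\PP_u(\mathcal A))$.
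\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
Let $V_n=n^{-1}\log^2n\,(\hat R_n-\EE_uR_n)$. For $0\le j\le\lceil\log_2n\rceil$, put $n_j=\lceil n2^{-j}\rceil$ and
\[
V_{n,j}=\frac{\log^2n}n\Big(\#\{\hat S_l:n_j<l\le n\}-\EE_uR_{n-n_j}\Big).
\]
For the last index we have $n_j=1$, so that $V_{n,j}=V_n+o(1)$.

We first show that early times are negligible. The difference $V_{n,j+1}-V_{n,j}$ depends only on the steps after time $n_{j+1}$. Under $\PP_u$, it equals $n^{-1}\log^2n$ times the difference of two centred variables: the range of $(n_{j+1},n_j]$, and the size of its intersection with the range of $(n_j,n]$. By Lemma \ref{lem:range}(ii), (iii) and \eqref{eq:hscale},
\[
\|V_{n,j+1}-V_{n,j}\|_{u,r}\le Cr^3(1+j)2^{-j/2}.
\]
Lemma \ref{lem:entropy}(i) gives $\EE|V_{n,j+1}-V_{n,j}|^{1/3}\le C(1+j)^{4/3}2^{-j/6}$. Since $x\mapsto|x|^{1/3}$ is subadditive,
\begin{equation}\label{eq:early}
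\lim_{j\to\infty}\limsup_{n\to\infty}\EE|V_n-V_{n,j}|^{1/3}=0 .
\end{equation}

Next fix $j\geq1$ and $x>0$, and write $\hat S^{(n)}=\hat S_{\lfloor n\cdot\rfloor}/\sqrt n$. We claim that
\begin{equation}\label{eq:smooth}
\lim_{\lambda\to0}\limsup_{n\to\infty}\PP\Big(\big|V_{n,j}+\pi^2\Lambda_{2^{-j},\lambda}(\hat S^{(n)})\big|>x\Big)=0 .
\end{equation}
For the simple random walk this follows from Theorem \ref{thm:classical}(ii), stationarity of increments and Brownian scaling, because $\Lambda_{a,\lambda}$ is continuous at continuous paths. The event in \eqref{eq:smooth} depends only on the steps after time $\lfloor n2^{-j}\rfloor$. Lemma \ref{lem:entropy}(ii), in which $H$ stays bounded as $n\to\infty$, transfers the statement to the elephant.

By Proposition \ref{prop:mart}(ii), any finite family of the variables $\Lambda_{2^{-j},\lambda}(\hat S^{(n)})$ converges in law to the corresponding family for $\hat U$. The portmanteau theorem and \eqref{eq:smooth} show that $\Lambda_{2^{-j},\lambda}(\hat U)$ is Cauchy in probability as $\lambda\to0$. Using \eqref{eq:early} as well, the resulting limits are Cauchy in probability as $j\to\infty$. Thus $\Lambda(\hat U)$ exists. Finally, we let $n\to\infty$, then $\lambda\to0$, then $j\to\infty$. By \eqref{eq:early} and \eqref{eq:smooth}, this yields $V_n\Rightarrow-\pi^2\Lambda(\hat U)$.
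\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E.~Baur and J.~Bertoin. Elephant random walks and their connection to P\'olya-type urns. \emph{Phys. Rev. E}, 94:052134, 2016.

\bibitem{Bercu} B.~Bercu. A martingale approach for the elephant random walk. \emph{J. Phys. A}, 51:015201, 2018.

\bibitem{BL} B.~Bercu and L.~Laulin. On the multi-dimensional elephant random walk. \emph{J. Stat. Phys.}, 175:1146--1163, 2019.

\bibitem{Bertenghi} M.~Bertenghi. Functional limit theorems for the multi-dimensional elephant random walk. arXiv:2004.02004, 2020.

\bibitem{BR} M.~Bertenghi and A.~Rosales-Ortiz. Joint invariance principles for random walks with positively and negatively reinforced steps. \emph{J. Stat. Phys.}, 189, 2022.

\bibitem{CL} N.~Curien and L.~Laulin. Recurrence of the plane elephant random walk. \emph{C. R. Math.}, 362, 2024.

\bibitem{DE} A.~Dvoretzky and P.~Erd\H os. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, pages 353--367, 1951.

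\bibitem{JO} N.~C. Jain and S.~Orey. On the range of random walk. \emph{Israel J. Math.}, 6:373--380, 1968.

\bibitem{JP} N.~C. Jain and W.~E. Pruitt. The range of transient random walk. \emph{J. Analyse Math.}, 24:369--393, 1971.

\bibitem{Ku} R.~K\"ursten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E}, 93:032111, 2016.

\bibitem{LG} J.-F. Le~Gall. Propri\'et\'es d'intersection des marches al\'eatoires. I. Convergence vers le temps local d'intersection. \emph{Comm. Math. Phys.}, 104:471--507, 1986.

\bibitem{LR} J.-F. Le~Gall and J.~Rosen. The range of stable random walks. \emph{Ann. Probab.}, 19:650--705, 1991.

\bibitem{Mo} E.~W. Montroll. Random walks in multidimensional spaces, especially on periodic lattices. \emph{J. Soc. Indust. Appl. Math.}, 4:241--260, 1956.

\bibitem{PQ} Y.~Peres and S.~Qin. Transition probabilities of step-reinforced random walks. arXiv:2604.07227, 2026.

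\bibitem{QinRec} S.~Qin. Recurrence and transience of multidimensional elephant random walks. \emph{Ann. Probab.}, 53, 2025.

\bibitem{QinRange} S.~Qin. Cover times and ranges of elephant random walks. arXiv:2609.17264, 2026.

\bibitem{ST} G.~M. Sch\"utz and S.~Trimper. Elephants can always remember: Exact long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E}, 70:045101, 2004.

\bibitem{Var} S.~R.~S. Varadhan. Appendix to K.~Symanzik, Euclidean quantum field theory. In R.~Jost, editor, \emph{Local Quantum Theory}. Academic Press, 1969.

\end{thebibliography}
\end{document}
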